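\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\inhom}{\mathcal{H}\mathit{om}}
\newcommand{\inend}{\mathcal{E}\mathit{nd}}
\newcommand{\inext}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
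\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\title{Higher-rank instantons on Fano threefolds via direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Comaschi and Faenzi on the ranks and charges of slope-stable instantons on Fano threefolds of Picard rank one. The bundles come from two deformations, which work for all four values of the index and involve no induction. The first smooths an elementary transformation along disjoint lines. The second turns a direct sum into a stable bundle. We also correct the statement in a few boundary cases. In particular, prime Fano threefolds of genus five carry stable instantons of rank four below the expected minimal charge.
\end{abstract}

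\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Instanton bundles on $\PP^3$ entered algebraic geometry through gauge theory \cite{ADHM}. Their rank-2 analogues on other Fano threefolds were introduced in \cite{Fa,Ku}. Comaschi and Faenzi \cite{CF} extended the notion to arbitrary rank and determined the Chern characters of slope-stable instantons. The purpose of this article is to give a simpler proof of their result.

Let $X$ be a smooth complex Fano threefold with $\Pic(X)=\Z H$ and $-K_X=i_XH$. Write $i_X=2q+r$ with $r\in\{0,1\}$. When $i_X=1$, the genus $g$ is defined by $H^3=2g-2$, and \emph{we assume that $H$ is very ample}, which is the framework of \cite[\S 4.2]{CF}. Any condition on $g$ refers only to threefolds of index one.

\begin{definition}[\cite{CF}]\label{def}
An \textbf{instanton} is a slope-semistable torsion-free sheaf $E$ on $X$ such that $\ch(E)=\ch(R\inhom(E,\cO_X(-r)))$ and
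\[
H^1(E(-q-t))=H^2(E(-q+t))=0 \qquad\text{for } t=0,1.
\]
\end{definition}

The \textbf{minimal instanton} $F_0$ is $\cO_X$ if $i_X$ is even, and the spinor bundle if $i_X=3$. If $i_X=1$, it is a stable rank-2 bundle with $c_1=-1$ and $c_2=m_g:=\lceil g/2\rceil+1$. An \textbf{$(n,k)$-instanton} is one with Chern character
\[
\gamma(n,k)=n\ch(F_0)-k\ch(\cO_l(q-1)),
\]
where $l\subset X$ is a line, and $k$ is its \textbf{charge}. Following \cite{CF}, put:
\begin{itemize}
\item $k_0^n=\lceil n/2\rceil$ if $i_X=4$;
\item $k_0^n=\lceil n/3\rceil$ if $i_X=3$;
\item $k_0^n=n$ if $i_X=2$;
\item if $i_X=1$: $k_0^1=0$ and, for $n\ge2$, $k_0^n=1$ for $g$ odd and $k_0^n=n$ for $g$ even.
\end{itemize}

A sheaf $E$ is \textbf{unobstructed} if $\Ext^2(E,E)=0$. A bundle has \textbf{standard splitting} on a line $l$ if its restriction is of the form $\cO_l^n$ for $i_X$ even, or $\cO_l^n\oplus\cO_l(-1)^n$ for $i_X$ odd. A threefold of index one is \textbf{ordinary} if it contains a line with normal bundle $\cO_l\oplus\cO_l(-1)$.

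\begin{mthm}
Let $X$ be as above.
\begin{enumerate}[label=\roman*)]
\item\label{exist} If $g=3$, assume that $X$ is ordinary. For all $n\ge 2-r$ and $k\ge k_0^n$, there is an unobstructed slope-stable $(n,k)$-instanton bundle on $X$ with standard splitting on the general line of each component of the space of lines. The only exception is $(n,k)=(1,0)$ when $g=4$ and $X$ lies on a singular quadric.
\item\label{bound} If $i_X=1$, assume $g\ge 4$. For $n\ge2$ and $k<k_0^n$ there is no slope-stable $(n,k)$-instanton sheaf on $X$. The only exception is $(n,k)=(2,0)$ when $g=5$, and in that case such instantons exist.
\end{enumerate}
\end{mthm}

This is \cite[Main Theorem 1]{CF}, with the following differences.

The exception in genus $5$ is absent from \cite{CF}, but it is necessary: see Proposition \ref{prop:spinor}. On the other hand, \ref{bound} includes the threefolds of genus $4$ on a singular quadric, which were left open there.

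The existence statement is printed in \cite{CF} without restrictions on $X$. For $n\ge2$ and $i_X=1$ it is proved there when $g\ge4$ and, if $g=4$, the quadric through $X$ is smooth. Part \ref{exist} covers this range, as well as singular quadrics and ordinary quartics. The printed statement fails for $(n,k)=(1,0)$ in the exceptional case of \ref{exist}, on non-ordinary quartics such as the Fermat quartic, and on double quadrics (Remark \ref{rmk:exceptions}). We make no existence claim when $X$ is a non-ordinary quartic, where \cite{CF} considers only rank $2$, or when $i_X=1$ and $H$ is not very ample.

\medskip

The proof in \cite{CF}, the only one we know of, is an induction on the rank, carried out separately for each index. It starts from rank-2 bundles built from unions of lines or from elliptic curves, with a further induction on the charge if $i_X\le2$. At each stage a non-split extension is deformed, either through the cokernel of a twisted section and a universal extension, or in the space of simple sheaves.

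We replace this by two deformations. First we transform $\cO_X^2$ or $F_0$ along $k$ disjoint lines at once, and smooth the result to a rank-2 bundle $G$. Then we deform
\[
G\oplus F_0\oplus\dots\oplus F_0 .
\]
A tangent space computation shows that an unobstructed polystable bundle deforms to a stable one if $\chi(A,B)<0$ for each of its decompositions $A\oplus B$. For the sum above, this inequality is exactly the condition $k\ge k_0^n$.

Several ingredients have earlier sources. Smoothing elementary transformations along rational curves is the method of \cite{BF,Fa,JMT,CF}. Here we do it by a local argument, which also handles obstructed lines, so that neither conics nor the elliptic curves of \cite{CFK} are needed to raise the charge. Bounding the non-stable locus of a complete family by means of a relative Quot scheme goes back to Dr\'ezet and Le Potier \cite{DLP}. Stable deformations of direct sums are studied in other settings in \cite{Hu,BC}. For $g\neq5$, our proof of \ref{bound} is a condensed form of the one in \cite{CF}, which draws on \cite[\S 3.1]{BF}. The argument excluding charge zero is modelled on Mukai's \cite{Mu}.

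\medskip

Section \ref{sec:gen} collects what we need about minimal instantons and lines. We treat rank $2$ in \S\ref{sec:two}, prove \ref{exist} in \S\ref{sec:high}, and prove \ref{bound} in \S\ref{sec:min}. In \S\ref{sec:K3} we observe that the construction also gives stable restrictions to K3 sections.

\section{Generalities}\label{sec:gen}

\subsection{Preliminaries}
From now on, (semi)stable means slope-(semi)stable. We use the following facts without comment.

A non-zero map between stable sheaves of the same slope forces their ranks to be equal. If $A,B$ are semistable of the same slope, then $\Ext^3(A,B)=0$ by Serre duality. A rank-2 bundle $G$ with $c_1=-r$ satisfies $G^*\simeq G(r)$, and it is stable if and only if $H^0(G)=0$. For such a bundle, the $H^2$ in Definition \ref{def} is dual to the $H^1$. Finally, standard splitting is an open condition on the pair formed by the bundle and the line.

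An unobstructed sheaf $E$ sits in a \textbf{complete family}. By this we mean a flat family $\cE$ over a smooth irreducible pointed variety $(T,0)$, with $\cE_0=E$, whose Kodaira--Spencer map $T_0T\to\Ext^1(E,E)$ is surjective. Indeed, write $E=\cO_X(-m)^N/K$ with $m\gg0$. Then $\Hom(K,E)\to\Ext^1(E,E)$ is onto and $\Ext^1(K,E)\simeq\Ext^2(E,E)=0$, so a neighbourhood of $E$ in the Quot scheme will do. A \textbf{general deformation} of $E$ is a general member of a complete family.

\subsection{Minimal instantons}
On the quadric, $F_0$ is stable, exceptional and without intermediate cohomology, and $F_0^*$ is globally generated with $h^0(F_0^*)=4$, see \cite{Ot}. In index one we use the following result.

\begin{theorem}[{\cite[Theorem 3.2 and \S 3.1]{BF}}]\label{thm:BF}
Let $i_X=1$, and let $M$ be the moduli space of stable rank-2 sheaves with $(c_1,c_2,c_3)=(-1,m_g,0)$. Then $M$ is non-empty, and the following hold.
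\begin{enumerate}[label=\alph*)]
\item Each $F\in M$ is a bundle without intermediate cohomology, and $h^0(F^*)=\lfloor g/2\rfloor+2$.
\item If $g\ge4$, then $F^*$ is globally generated. If $g=3$, then $F$ is the kernel of a surjection $\cO_X^3\to\cI_l(1)$ for some line $l$.
\item Some $F\in M$ is unobstructed, unless $X$ is a non-ordinary quartic, or $g=4$ and $X$ lies on a singular quadric. In the latter case $M$ is a non-reduced point.
\item If $g\in\{7,9\}$, then $M$ is a smooth projective curve with a universal bundle.
\end{enumerate}
\end{theorem}

We choose $F_0$ unobstructed whenever possible. Put $\varepsilon=\chi(F_0,F_0)$ and $e=\chi(F_0,\cO_l(q-1))$. By Riemann--Roch, $\varepsilon=0$ if $i_X=1$ and $g$ is odd, and $\varepsilon=1$ otherwise. Also $e=q\rk(F_0)+r$, which is $2,3,1,1$ for $i_X=4,3,2,1$.

The duality $R\inhom(-,\cO_X(-r))$ fixes the classes of $F_0$ and of $\cO_l(q-1)$, so the Euler form is symmetric on their span. Hence
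\begin{equation}\label{eq:euler}
\chi(\gamma(n,k),\gamma(n',k'))=\varepsilon nn'-e(nk'+n'k).
\end{equation}
The cases in the definition of $k_0^n$ now become a single one. For $n\ge2$,
\begin{equation}\label{eq:k0}
k\ge k_0^n\quad\Longleftrightarrow\quad ek>\varepsilon(n-1).
\end{equation}

\subsection{Lines}
A line is a smooth rational curve $l$ with $H\cdot l=1$. Its normal bundle $N$ has degree $i_X-2$, so $\chi(N)=i_X$ and every component of the space of lines has positive dimension. If $i_X=1$, this space is a non-empty curve, and $N$ is $\cO_l\oplus\cO_l(-1)$ or $\cO_l(1)\oplus\cO_l(-2)$, see \cite[Chapter 4]{IP} or \cite[\S 2]{KPS}. In this case $\Pic(X)=\Z H$ implies that hyperplane sections are integral and that $X$ contains no plane and no quadric surface.

\begin{lemma}\label{lem:lines}
The reduced Hilbert scheme of lines has a smooth irreducible open subset $\Sigma$ of dimension $i_X$ such that:
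\begin{enumerate}[label=\alph*)]
\item\label{avoid} each line of $X$, with finitely many exceptions, is disjoint from a general member of $\Sigma$;
\item either $H^1(N)=0$ for all $l\in\Sigma$, or else $i_X=1$, $g\ge4$ and $N\simeq\cO_l(1)\oplus\cO_l(-2)$ for all $l\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i_X\ge2$ it suffices to find a component whose lines cover $X$. Its general member is then free, so it has $H^1(N)=0$ and avoids any given curve \cite[II.3.7, II.3.10]{Ko}. Only $i_X=2$ needs an argument. A smooth $S\in|H|$ is a Del Pezzo surface of degree at most $5$. A $(-1)$-curve $l\subset S$ is a line, and it moves in $X$ in a family of dimension at least $2$. If this family swept out only a surface $R$, the Hodge index theorem on a resolution of $R$ would give $H^2\cdot R=1$. Then $l=R\cap S$ would be ample on $S$, which is absurd.

For $i_X=1$ take a small open subset of any component, choosing one with $H^1(N)=0$ if $g=3$. Its lines are not coplanar. They are not concurrent either. Indeed, for $g\ge4$ they would sweep out a surface in a tangent $\PP^3\subset\PP^{g+1}$, hence in two distinct hyperplane sections. For $g=3$, a non-zero section of $N$ has no zero. So $\Sigma$ contains three pairwise skew lines. These have finitely many common transversals in $X$, since otherwise $X$ would contain a quadric surface. This gives \ref{avoid}.
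\end{proof}

We fix $\Sigma$, and call it \textbf{exotic} in the second case. Then each $l\in\Sigma$ carries a double structure $l'\subset X$, defined by $\cI_{l'}/\cI_l^2=\cO_l(2)\subset N^*$. We have $\cI_l/\cI_{l'}\simeq\cO_l(-1)$, so $H^0(\cO_{l'})=\C$.

\begin{lemma}\label{lem:double}
Let $\Sigma$ be exotic and let $R$ be the closure of the union of its lines. Let $F$ be a stable rank-2 bundle with $c_1=-1$, and let $U\subset H^0(F^*)$ generate $F^*$ at the general point of $R$. Assume that $\dim U\ge4$, or that $\dim U=3$ and $U$ fails to generate $F^*$ at some point outside $R$. Then $H^0(F|_{l'})=0$ for general $l\in\Sigma$.
\end{lemma}

\begin{proof}
For general $l$, the bundle $F^*|_l$ is generically generated, so $F|_l\simeq\cO_l\oplus\cO_l(-1)$. Pairing with a generator $\sigma_l$ of $H^0(F|_l)$ gives a non-zero linear form on $U$. This defines a rational map $\lambda\colon\Sigma\dashrightarrow\PP(U^*)$.

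Suppose that $H^0(F|_{l'})\ne0$, which means that $\sigma_l$ extends to $l'$. Every map $N^*\to\cO_l$ kills $\cO_l(2)$, so the first-order deformation of $l$ along $\Sigma$ maps to $X$ through $l'$. On $l'$, the extension of $\sigma_l$ pairs with each element of $U$ to a constant. Hence $d\lambda$ vanishes at $l$. It is therefore enough to show that $\lambda$ is not constant.

Assume that it is, and let $W\subset U$ be the common kernel of the forms. For independent $s,s'\in W$, the linear form $s\wedge s'\in H^0(\cO_X(1))$ vanishes on $R$, because $s$ and $s'$ both annihilate $\sigma_l$. It is non-zero, since otherwise $s,s'$ would span a rank-1 subsheaf of $F^*$ with $c_1\ge1$. So it is the equation of $R$, which is unique up to a scalar. Thus the map $s\wedge-$ on $W$ has kernel $\C s$ and rank one, whence $\dim U=3$. Moreover $s,s'$ generate $F^*$ outside $R$. This contradicts the hypothesis.
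\end{proof}

We isolate the properties of $F_0$ that the construction uses.

\begin{definition}
If $i_X$ is even, the \textbf{seed} is $F=\cO_X$. If $i_X$ is odd, a seed is an unobstructed stable rank-2 bundle $F$ with $c_1=-1$ such that:
\begin{enumerate}[label=\alph*)]
\item $H^1(F(-t))=0$ for all $t\ge0$;
\item $F$ has standard splitting on all but finitely many lines;
\item if $\Sigma$ is exotic, $H^0(F|_{l'})=0$ for general $l\in\Sigma$.
\end{enumerate}
\end{definition}

The splitting of $F$ is standard on any line on which $F^*$ is generically generated. So, by Theorem \ref{thm:BF} and Lemma \ref{lem:double}, \emph{$F_0$ is a seed whenever it is unobstructed}.

\section{Rank-2 instantons}\label{sec:two}

Let $F$ be a seed. Put $\nu=2-r$, so that $P=F^{\oplus\nu}$ has rank $2$.

\begin{proposition}\label{prop:two}
Let $k\ge0$, and assume $k\ge k_0^2$ if $i_X$ is even. Then there is a stable rank-2 instanton bundle $G$, with standard splitting on the general line of each component, such that $H^1(G(-i_X))=0$ and
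\[
\ch(G)=\ch(P)-k\ch(\cO_l(q-1)),\qquad \Ext^2(G\oplus F,G\oplus F)=0.
\]
\end{proposition}

We first write down a torsion-free sheaf with the required vanishings (Steps \ref{s1} and \ref{s2}). We then show that its singular lines disappear under a general deformation (Step \ref{s3}), and that no singular point remains (Step \ref{s4}).

\begin{proof}
\begin{step}[Transform along $k$ lines]\label{s1}
In each component of the space of lines, fix a line $m_\alpha$ on which $F$ has standard splitting and which misses a general member of $\Sigma$. Choose $l_1,\dots,l_k\in\Sigma$ general. By Lemma \ref{lem:lines}, they are disjoint from each other and from the $m_\alpha$. Since $P$ has standard splitting on $l_j$, it surjects onto $L_j=\cO_{l_j}(q-1)$. Define $E$ by
\begin{equation}\label{eq:E}
0\to E\to P\to L_1\oplus\dots\oplus L_k\to0 .
\end{equation}

We may assume $H^0(E)=0$. This is automatic if $i_X\ne2$. If $i_X=2$, then $k\ge2$, and we define the maps from $\cO_X^2$ to $L_1$ and $L_2$ by independent linear forms on $\C^2$.

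For $t\ge q$ we have $H^0(L_j(-t))=0$, so $H^1(E(-t))=0$. Likewise $\Ext^1(F,L_j)=H^1(F^*\otimes L_j)=0$ gives $\Ext^2(F,E)=0$.
\end{step}

\begin{step}[Check unobstructedness]\label{s2}
Let $l$ be one of the $l_j$. Write $L=L_j$ and $K=\ker(P|_l\to L)\simeq\cO_l(1-q-r)$, so that $K^*\otimes L\simeq\cO_l(i_X-2)\simeq\det N$.

Since $E^{**}=P$, a local endomorphism of $E$ is the same as a local endomorphism of $P$ that preserves $K$ along each line. This gives
\[
0\to\inend(E)\to\inend(P)\to\bigoplus\nolimits_j\cO_{l_j}(i_X-2)\to0,
\]
and hence $H^2(\inend(E))=0$.

Locally along $l$ we have $E\simeq\cI_l\oplus\cO_X$, which has homological dimension one. So the summand of $\inext^1(E,E)$ supported on $l$ is
\[
\cT=\inext^2(L,\cO_X)\otimes E=L^*\otimes\det N\otimes E|_l .
\]
Restricting \eqref{eq:E} to $l$ gives $0\to L\otimes N^*\to E|_l\to K\to0$, and therefore
\[
0\to N\to\cT\to\cO_l\to0 .
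\]

We claim that $H^1(\cT)=0$. This is clear unless $\Sigma$ is exotic. In that case $P=F$, $L=\cO_l(-1)$ and $\cT\simeq E|_l$. The sheaf $F|_{l'}$ has $h^0=\chi=0$, so it is acyclic, and so is $E/\cI_{l'}F=\ker(F|_{l'}\to L)$. The restriction of the latter to $l$ is a quotient of it, so has $H^1=0$. This restriction is also the quotient of $E|_l$ by $L\otimes\cI_{l'}/\cI_l^2\simeq\cO_l(1)$. The claim follows.

The local-to-global spectral sequence now gives $\Ext^2(E,E)=0$ and a surjection
\begin{equation}\label{eq:onto}
\Ext^1(E,E)\twoheadrightarrow H^0(\cT),\qquad\text{where } h^0(\cT)=\chi(N)+1=\dim\Sigma+1 .
\end{equation}
\end{step}

\begin{step}[Show that no singular line survives]\label{s3}
Let $\cE$ be a complete family over $(T,0)$ with $\cE_0=E$. Let $Z\subset X\times T$ be its non-locally free locus, defined by the second Fitting ideal. By flatness, near a point $(p,0)$ with $p\in l$ there is a presentation
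\[
0\to\cO\xrightarrow{(x,y,u)}\cO^3\to\cE\to0,
\]
where, on $X\times\{0\}$, the functions $x,y$ generate $\cI_l$ and $u$ vanishes. Thus $Z$ is cut out by $u$ in $Y=\{x=y=0\}$, and $Y$ is smooth over $T$ of relative dimension one.

So either $Z$ has dimension $\dim T$ at $(p,0)$, or $Z=Y$ near $(p,0)$. The second alternative is open in $p$. It is also closed, by semicontinuity of the local dimension. Suppose that it holds at one point of $l$, and hence at all of them.

Then, over an analytic neighbourhood of $0$, the connected component of $Z$ through $l$ is a flat family of lines. As $T$ is reduced, this family defines a map to $\Sigma$. Let $v\in T_0T$ lie in the kernel of its differential. The family of lines is constant to first order along $v$, so $\partial_vx$, $\partial_vy$ and $\partial_vu$ vanish on $l$. But these are the local components of the image of $v$ in $H^0(\cT)$. Hence $T_0T\to H^0(\cT)$ has rank at most $\dim\Sigma$, which contradicts \eqref{eq:onto}.

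We conclude that $\dim Z\le\dim T$ after shrinking $T$. So a general deformation $G$ of $E$ is locally free outside a finite set.
\end{step}

\begin{step}[Show that no singular point survives]\label{s4}
The sheaf $G$ has homological dimension at most one and isolated singularities, so it is reflexive. As it has rank $2$, we get $G^*(-r)\simeq G$. Its Chern character is self-dual, so
\[
\ch(G)=\ch(R\inhom(G,\cO_X(-r)))=\ch(G)-\ch(\inext^1(G,\cO_X(-r))).
\]
The finite-length sheaf $\inext^1(G,\cO_X)$ must therefore vanish, and $G$ is locally free.

By semicontinuity, $G$ has standard splitting on each $m_\alpha$, the groups $H^0(G)$, $\Ext^2(G,G)$ and $\Ext^2(F,G)$ vanish, and $H^1(G(-t))=0$ for $t\in\{q,q+1,i_X\}$. So $G$ is a stable instanton. Finally $\Ext^2(G,F)\simeq\Ext^2(F,G)=0$, because $G^*\otimes F\simeq F^*\otimes G$. \qedhere
\end{step}
\end{proof}

\section{Instanton bundles of higher rank}\label{sec:high}

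\subsection{Stable deformations of polystable bundles}
We test stability on a curve, where saturated subsheaves are subbundles.

\begin{proposition}\label{prop:stable}
Let $E$ be an unobstructed direct sum of stable bundles of the same slope on $X$. Assume that $\chi(A,B)<0$ whenever $E=A\oplus B$ with $A,B\ne0$. Then a general deformation of $E$ is stable.

Moreover, let $S\in|aH|$ be a smooth surface on which the stable summands of $E$ remain stable, and assume $H^1(\inend(E)(-a))=0$. Then a general deformation of $E$ has stable restriction to $S$.
\end{proposition}

\begin{proof}
By the Mehta--Ramanathan theorem \cite[Theorem 7.2.8]{HL}, a stable bundle stays stable on a general divisor of suitable, arbitrarily large, degree. Together with Serre vanishing and duality, this shows that surfaces $S$ as in the statement exist. In the same way, choose a smooth curve $C\in|bH|_S|$ on which the summands remain stable, with $H^1(\inend(E)|_S(-b))=0$. Then $E|_C$ is polystable, and restriction gives
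\begin{equation}\label{eq:res}
\End(E)\simeq\End(E|_C),\qquad \Ext^1_X(E,E)\hookrightarrow\Ext^1_C(E|_C,E|_C).
\end{equation}

Let $\cE$ be a complete family over $(T,0)$ with $\cE_0=E$. We may assume that every $\cE_t$ is locally free and that every $\cE_t|_C$ is semistable. Let $Q\to T$ be the relative Quot scheme of non-zero proper subsheaves of $\cE_t|_C$ having the same slope as $\cE_t|_C$. It is projective over $T$, and its image is the locus where $\cE_t|_C$ is not stable.

Let $z\in Q$ lie over $0$. Since $E|_C$ is polystable, the corresponding subsheaf is the image of an idempotent. By \eqref{eq:res}, it equals $A|_C$ for some decomposition $E=A\oplus B$. By \cite[Proposition 2.2.7]{HL} there is an exact sequence
\[
0\to\Hom(A|_C,B|_C)\to T_zQ\to T_0T\to\Ext^1_C(A|_C,B|_C).
\]
The last arrow is induced by the Kodaira--Spencer map, so it is the composition
\[
T_0T\twoheadrightarrow\Ext^1_X(E,E)\twoheadrightarrow\Ext^1_X(A,B)\hookrightarrow\Ext^1_C(A|_C,B|_C).
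\]
Since $\Ext^2_X(A,B)=\Ext^3_X(A,B)=0$, we obtain
\[
\dim T_zQ=\dim T+\hom_X(A,B)-\ext^1_X(A,B)=\dim T+\chi(A,B)<\dim T .
\]
A component of $Q$ dominating $T$ would meet the fibre over $0$, so there is none. Thus $\cE_t|_C$ is stable for general $t$.

A saturated subsheaf of a bundle is a subbundle in codimension one. So a destabilising subsheaf on $X$ would induce one on $S$, and one on $S$ would induce one on $C$. Hence $\cE_t|_S$ and $\cE_t$ are stable.
\end{proof}

\subsection{Existence}
\begin{proof}[Proof of part \ref{exist} when $F_0$ is unobstructed]
Let $n\ge\nu$ and $k\ge k_0^n$. Proposition \ref{prop:two}, with seed $F_0$, gives a stable $(\nu,k)$-instanton $G$. Then
\[
E=G\oplus F_0^{\oplus(n-\nu)}
\]
is an unobstructed $(n,k)$-instanton bundle with the required splitting. By the Krull--Schmidt theorem, in a non-trivial decomposition $E=A\oplus B$ one of the two summands is $F_0^{\oplus a}$ with $1\le a\le n-\nu$. By \eqref{eq:euler} and \eqref{eq:k0},
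\[
\chi(A,B)=a\bigl(\varepsilon(n-a)-ek\bigr)\le a\bigl(\varepsilon(n-1)-ek\bigr)<0 .
\]
So a general deformation of $E$ is stable by Proposition \ref{prop:stable}. All the other properties are open.
\end{proof}

\subsection{Threefolds of genus 4 on a singular quadric}\label{sec:cone}
This is the only case of \ref{exist} in which $F_0$ is obstructed. The same proof works with a seed of charge one.

\begin{proof}[End of the proof of part \ref{exist}]
Here $X\subset\PP^5$ is a cubic section of a quadric cone, whose vertex is a point outside $X$. The threefold $X$ is covered by a two-dimensional family of conics, whose general member $C$ is smooth with trivial normal bundle \cite[\S 2.3]{BF}. If the plane of a conic lies in the cone, it is spanned by the vertex and by the residual line in $X$. Such conics move in dimension at most one. So the plane of $C$ meets $X$ exactly in $C$, and we can define $F$ by
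\[
0\to F\to\cO_X^3\to\cI_C(1)\to0 .
\]
This is a rank-2 bundle with $c_1=-1$ and $c_2=4=m_4+1$. It is acyclic, and $H^1(F(-t))=0$ for $t\ge0$. Since $\Ext^\bullet(\cI_C(1),\cO_X)$ is dual to $H^\bullet(\cI_C)=0$, we have
\begin{equation}\label{eq:syz}
\Ext^2(F,F)\simeq\Ext^3(\cI_C(1),F)\simeq\Ext^2(\cI_C,\cI_C)\simeq H^1(N_C),
\end{equation}
which vanishes. The dual map $\cO_X^3\to F^*$ is surjective exactly outside $C$, and $C$ does not lie in the union of the lines of $X$. By Lemma \ref{lem:double}, $F$ is a seed.

Let $k\ge n\ge1$. Proposition \ref{prop:two}, applied with $k-n$ lines, gives a bundle $G$ such that $G\oplus F^{\oplus(n-1)}$ is an unobstructed $(n,k)$-instanton. In a non-trivial decomposition, the two summands have classes $\gamma(a,a)$ and $\gamma(n-a,k-a)$ with $1\le a<n$. Then \eqref{eq:euler} gives $\chi(A,B)=-a(k-a)<0$, and we conclude as before.
\end{proof}

\begin{corollary}
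In the range of part \ref{exist}, the moduli space of stable $(n,k)$-instanton bundles has a generically smooth component of dimension $1-\varepsilon n^2+2enk$.
\end{corollary}

\begin{remark}\label{rmk:exceptions}
On the following threefolds every stable $(1,0)$-instanton is obstructed.
\begin{enumerate}[label=\alph*)]
\item Threefolds of genus $4$ on a singular quadric, by Theorem \ref{thm:BF}.
\item Non-ordinary quartics. Indeed, by Theorem \ref{thm:BF}, the computation \eqref{eq:syz} applies with a line $l$ in place of $C$, and gives $\Ext^2(F_0,F_0)\simeq H^1(N_l)\ne0$. The Fermat quartic is an example \cite[\S 2.2]{KPS}. So ordinarity is also needed for the reducedness asserted in the case $(g,d)=(3,3)$ of \cite[Theorem 1.2]{CFK}.
\item Double quadrics, for which $g=3$ and $H$ is not very ample. The pull-back of the spinor bundle is a stable instanton with $c_2=2$. Hence a rank-2 instanton $F$ of minimal charge has $\chi(F,F)=6-2c_2(F)\ge2$.
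\end{enumerate}
\end{remark}

\section{The minimal charge of stable instantons}\label{sec:min}

In this section we prove part \ref{bound}, so we assume $g\ge4$ if $i_X=1$.

\subsection{The bound from Riemann--Roch}

\begin{lemma}\label{lem:ext2}
Let $E$ be a stable $(n,k)$-instanton sheaf. Then $\Ext^2(F_0,E)=0$, except possibly if $n=1$ and $g\in\{4,5\}$.
\end{lemma}

\begin{proof}
We have $H^2(E)=0$. For $q\le1$ this is part of Definition \ref{def}. On $\PP^3$, the Euler sequence and $H^2(E(-1))=0$ embed $H^2(E)$ in $H^3(E\otimes\Omega_{\PP^3})$, which is a quotient of $H^3(E(-2))^6=0$. This settles the case of even index.

For odd index put $h=h^0(F_0^*)\ge4$, and consider the evaluation sequence
\[
0\to K\to\cO_X^h\to F_0^*\to0 .
\]
A non-zero torsion-free quotient of $K^*$ is globally generated. It is not trivial, since $H^0(K)=0$, so it has $c_1\ge1$. Thus $K^*$ is stable of slope $1/(h-2)\le1/2$.

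Tensoring the sequence with $E$ embeds $\Ext^2(F_0,E)$ in $H^3(K\otimes E)=\Hom(E(i_X),K^*)^*$. Now $E(i_X)$ is stable of slope $i_X-1/2$. So this group vanishes unless $i_X=1$, $h=4$ and $\rk(E)=2$.
\end{proof}

Let $E$ be a stable $(n,k)$-instanton with $n\ge2$. Then $\Hom(F_0,E)=0$, and the lemma gives
\begin{equation}\label{eq:ineq}
\varepsilon n-ek=\chi(F_0,E)=-\ext^1(F_0,E)\le0 .
\end{equation}
If $\varepsilon=1$, this says $k\ge k_0^n$. If $\varepsilon=0$, it says $k\ge0$. It remains to study $k=0$ for $g\in\{5,7,9\}$.

\subsection{Prime Fano threefolds of genus 7 and 9}

\begin{lemma}\label{lem:mukai}
Let $B$ be a smooth projective variety, $\cK$ a bundle on $X\times B$ and $A$ a sheaf on $X$. Assume that $\Ext^i(\cK_b,A)=0$ for all $b\in B$ and $i>\dim B$, and that the set of $b$ with $\Ext^\bullet(\cK_b,A)\ne0$ is finite and non-empty. If $\ch(E)$ is a non-zero multiple of $\ch(A)$, then $\Ext^\bullet(\cK_b,E)\ne0$ for some $b$.
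\end{lemma}

\begin{proof}
Put $\Phi(-)=Rp_{B*}(\cK^*\otimes p_X^*(-))$. Locally, $\Phi(A)$ is a complex of bundles in degrees $0,\dots,\dim B$, and its support is finite and non-empty. By the acyclicity lemma \cite{PS}, its only cohomology is a non-zero sheaf of finite length in degree $\dim B$. So $\chi(\Phi(A))\ne0$. By Riemann--Roch on $X\times B$ we get $\chi(\Phi(E))\ne0$, hence $\Phi(E)\ne0$.
\end{proof}

Let $g\in\{7,9\}$. Let $B$ be the curve $M$ of Theorem \ref{thm:BF}, $\cK$ its universal bundle, and $A=F_0$. By Lemma \ref{lem:ext2} and $\varepsilon=0$, the groups $\Ext^i(\cK_b,A)$ vanish for $i\ge2$, and they all vanish unless $\cK_b\simeq A$. So Lemma \ref{lem:mukai} applies. But a stable $(n,0)$-instanton $E$ with $n\ge2$ would have $\Ext^\bullet(\cK_b,E)=0$ for every $b$, by \eqref{eq:ineq} applied to the minimal instanton $\cK_b$. Hence there is no such $E$.

\subsection{Prime Fano threefolds of genus 5}
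The preceding argument, which \cite{CF} uses also for $g=5$, breaks down here. Indeed, the bundle $K$ in Lemma \ref{lem:ext2} is now a minimal instanton with $\Ext^2(F_0,K)\ne0$.

The threefold $X\subset\PP^6=\PP(V)$ is the base locus of a net of quadrics $Q_b$, with $b\in\PP^2$. Each $Q_b$ is smooth along $X$, so it has rank at least $5$. It is smooth when $b$ lies outside the discriminant curve $\Delta$.

\begin{proposition}\label{prop:spinor}
For $b\notin\Delta$, the spinor bundle of $Q_b$ restricts to a stable $(2,0)$-instanton $\cS_b$ on $X$.
\end{proposition}

\begin{proof}
By \cite{Ot}, the spinor bundle $\cS$ of the five-dimensional quadric $Q_b$ has rank $4$, no sections and no intermediate cohomology. It satisfies $\cS^*\simeq\cS(1)$ and fits into $0\to\cS\to\cO^8\to\cS(1)\to0$. By the Koszul complex, $\cS_b$ has no sections and no intermediate cohomology. Since $c_2(F_0)=H^2/2$, we find
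\[
\ch(\cS_b)=\frac{8}{1+\exp H}=4-2H+\frac{H^3}{6}=2\ch(F_0).
\]

A destabilising saturated subsheaf of rank $1$ or $3$ would give a section of $\cS_b\simeq\cS_b^*(-1)$. One of rank $2$ would give a non-zero, generically decomposable section of $(\wedge^2\cS_b)(1)$. The exterior square of the spin representation of $\mathrm{Spin}_5$ is the sum of the trivial and the standard representations. Hence
\[
(\wedge^2\cS)(1)\simeq\cO\oplus\cO(-1)^\perp/\cO(-1),
\]
where the orthogonal is taken in $V\otimes\cO$. The second summand has no sections on $X$, because $X$ spans $\PP(V)$ and $H^1(\cO_X(-1))=0$. The first is spanned by a symplectic form, which is nowhere decomposable. So $\cS_b$ is stable.
\end{proof}

\begin{proof}[End of the proof of part \ref{bound}]
We must exclude stable $(n,0)$-instantons with $n\ge3$ for $g=5$. We apply Lemma \ref{lem:mukai} with $B=\PP^2$.

Let $\Cl_b$ be the Clifford algebra of $Q_b$, and let $W=W_0\oplus W_1$ be a finite-dimensional $\Z/2$-graded module over it. Clifford multiplication gives a complex on $X$:
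\[
\cdots\to W_0\otimes\cO_X\to W_1\otimes\cO_X(1)\to W_0\otimes\cO_X(2)\to\cdots .
\]
It is exact on each fibre, since for $[v]\in X$ there is $w\in V$ with $vw+wv=1$. Let $K(W)\subset W_0\otimes\cO_X$ be the kernel. Then $K$ is an exact functor to vector bundles. If $W'$ denotes $W$ with the opposite grading, we have
\begin{equation}\label{eq:cliff}
0\to K(W)\to W_0\otimes\cO_X\to K(W')(1)\to0 .
\end{equation}

Suppose that $W$ is simple. Then the radical of the quadratic form acts trivially, and $K(W)$ is the pull-back of a spinor bundle from the smooth quadric over which $Q_b$ is a cone \cite[\S\S 2, 3, 5]{Ad}. So $K(W)\simeq\cS_b$ if $b\notin\Delta$. If $b\in\Delta$, then $K(W)$ has rank $2$ and $c_1=-1$. It has no sections, because a general $v\in V$ acts invertibly on $W$. In both cases $K(W)$ is stable of slope $-1/2$. Call its rank $\rho_b\in\{2,4\}$.

Using the sheaf of Clifford algebras of the net \cite[\S 3]{Ku2}, the bundles $\cK_b=K(\Cl_b)$ form a bundle $\cK$ on $X\times\PP^2$. Each $\cK_b$ is an iterated extension of bundles $K(W)$ with $W$ simple. Taking $b\notin\Delta$, we see that $\ch(\cK_b)$ is a multiple of $\gamma(1,0)$.

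Let $E$ be a stable $(n,0)$-instanton. We claim that
\begin{equation}\label{eq:orth}
\Ext^\bullet(\cK_b,E)=0\qquad\text{if }\rk(E)\ne\rho_b .
\end{equation}
Indeed, let $W$ be simple. Stability gives $\Hom(K(W),E)=\Ext^3(K(W),E)=0$. The sheaf $E$ is acyclic, by Definition \ref{def} and stability. So \eqref{eq:cliff} gives
\[
\Ext^2(K(W),E)\simeq\Ext^3(K(W')(1),E)\simeq\Hom(E,K(W'))^*=0 .
\]
Thus only $\Ext^1(\cK_b,E)$ can be non-zero, and it vanishes because $\chi(\cK_b,E)=0$.

Now take $A=\cS_c$ for some $c\notin\Delta$. We have $\Ext^3(\cK_b,A)=0$ for all $b$. The closed set of points $b$ with $\Ext^\bullet(\cK_b,A)\ne0$ contains $c$. It misses the curve $\Delta$ by \eqref{eq:orth}, so it is finite. By Lemma \ref{lem:mukai} and \eqref{eq:orth}, every stable $(n,0)$-instanton has rank $2$ or $4$, that is, $n\le2$.
\end{proof}

\section{Restriction to K3 surfaces}\label{sec:K3}

The second main result of \cite{CF} is proved there by a further induction, for anticanonical surfaces with Picard group generated by $H$. In our approach it comes with the construction.

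\begin{corollary}
Let $S\in|-K_X|$ be smooth with $\Pic(S)=\Z H|_S$. Then the bundle $E$ in part \ref{exist} of the Main Theorem can be chosen so that $E|_S$ is stable. Near $E$, restriction is a Lagrangian immersion into the moduli space of stable sheaves on $S$.
\end{corollary}

\begin{proof}
Let $E_0$ be the direct sum deformed in \S\ref{sec:high}. Each of its stable summands $G$ of rank $2$ has $H^0(G)=H^1(G(K_X))=0$. So $H^0(G|_S)=0$, and $G|_S$ is stable. Moreover $H^1(\inend(E_0)(K_X))$ is dual to $\Ext^2(E_0,E_0)=0$. Hence Proposition \ref{prop:stable} applies to $S$.

The last assertion is Tyurin's observation \cite{Ty}. Since $E$ is stable and unobstructed, restriction and Serre duality give
\[
0\to\Ext^1_X(E,E)\to\Ext^1_S(E|_S,E|_S)\to\Ext^1_X(E,E)^*\to0 .
\]
On the first term, the symplectic form factors through $H^2(\cO_X)=0$.
\end{proof}

\end{document}
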